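\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.45in,textheight=9in,centering]{geometry}
\usepackage{amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathbb E}

\title[Even quartets without computation]{Even quartets without computation:\protect\\ the bound $2/7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In a red--blue colouring of triples, a four-set is even when an even number of its triples are red. Mackey proved that the least density $m_n$ of even four-sets on $n$ vertices is $5/16-\Theta(1/n)$. His proof checks a certificate with $841$ terms on $893{,}924$ patterns. We sought a proof that can be checked by hand, and obtain only part of the theorem. A kernel on eleven flags and a short case analysis on seven points give $\lim m_n\ge2/7$. We also show that the error term $\Theta(1/n)$ follows in a few lines from the inequality $\lim m_n\ge5/16$. That sharp inequality is not proved here.
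\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a red--blue colouring of the triples of an $n$-set, where $n\ge4$. A four-set, or \emph{quartet}, is \emph{even} or \emph{odd} according to the parity of its number of red triples. Each triple of a five-set lies in two of its five quartets, so
\begin{equation}\label{eq:five}
 \text{every five-set contains one, three or five even quartets.}
\end{equation}
Let $d(G)$ be the proportion of quartets that are even, and let $m_n$ be its minimum over all colourings on $n$ vertices. Deleting a random vertex shows that $m_n\le m_{n+1}$, so $m=\lim m_n$ exists.

The main theorem of Mackey~\cite{Mackey} states that, for some constants $c_1,c_2>0$ and all large $n$,
\begin{equation}\label{eq:mackey}
 \frac{c_1}n\ \le\ \frac5{16}-m_n\ \le\ \frac{c_2}n .
\end{equation}
Our aim was a simpler proof of~\eqref{eq:mackey}. \emph{We fall short of that aim.} The argument below needs no computer, but it reaches $2/7=0.2857\ldots$ in place of $5/16=0.3125$.

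\begin{theorem}\label{thm:main}
For every $n\ge4$ we have $m_n\ge2/7-6/n$. In particular, $m\ge2/7$.
\end{theorem}

The value of the limit is the only missing part of~\eqref{eq:mackey}.

\begin{theorem}\label{thm:rate}
For every $n\ge11$,
\[
 m-\frac6n\ \le\ m_n\ \le\ \frac5{16}-\frac1{4n}.
\]
Consequently~\eqref{eq:mackey} is equivalent to the inequality $m\ge5/16$.
\end{theorem}

In~\cite{Mackey} the two sides of the error term come from Hadamard matrices and from bounds on the diagonal entries of the certificate. Theorem~\ref{thm:rate} uses neither. Its proof consists of standard sampling arguments, for which we claim no novelty.

\subsection{Cocycles, coverings and earlier bounds}
The families of odd quartets are the supports of the simplicial $3$-cocycles over $\F$. Theorem~\ref{thm:main} therefore bounds the asymptotic density of such a cocycle by $5/7$. The true value $11/16$ is attained by a construction of de Caen, Kreher and Wiseman~\cite{dCKW} and Giraud~\cite{Giraud}. Before Mackey's work, Peled had used flag algebras to obtain the upper bound $0.6916$, that is, $m\ge0.3084$; see Kalai~\cite[Sec.~7.1]{Kalai}. This is also stronger than Theorem~\ref{thm:main}.

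By~\eqref{eq:five}, every five-set contains an even quartet. Lower bounds for Tur\'an's covering problem thus apply to $m$. The counting argument of de Caen~\cite{deCaen} gives $1/4$, and Markstr\"om's computer search~\cite{Markstrom} gives $627/2380=0.2634\ldots$. According to Huang~\cite{Huang}, Wang has now proved the bound $5/16$ for all coverings, again by an eight-vertex flag-algebra certificate. Building on the theorems of Mackey and Wang, Huang shows that $m_n=5/16-3/(4n)+o(1/n)$. We know of no earlier proof of $m\ge2/7$ that can be checked by hand, and we use none of the lower bounds just listed.

\subsection{Outline of the proof}
Section~\ref{sec:construction} recalls the construction and proves the upper bound on $m_n$. Section~\ref{sec:seven} assigns an integer weight to each even quartet of a seven-set and shows that the weights have nonpositive sum. A positive weight occurs only when the colouring of the seven-set is almost determined, so no census of patterns is needed. Section~\ref{sec:finite} averages this inequality and proves both theorems. The weights are rooted products in the sense of Razborov~\cite{Razborov}, as are the terms of Mackey's certificate. What we add is the particular kernel and its verification. Section~\ref{sec:questions} describes the remaining gap.

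\section{The two-part construction}\label{sec:construction}

The following colouring realizes the construction of~\cite{dCKW,Giraud}; we take it from~\cite{Mackey}. Split the vertices into parts $A$ and $B$, and choose independent uniform bits $\zeta_{ab}\in\F$ for $a\in A$ and $b\in B$. With $1$ standing for red, give colour $0$ to the triples inside a part, colour $1$ to the triples $abb'$, and colour $1+\zeta_{ab}+\zeta_{a'b}$ to the triples $aa'b$. A quartet inside a part is then even, and a quartet with exactly three vertices in one part is odd. The parity of $aa'bb'$ is the uniform bit $\zeta_{ab}+\zeta_{ab'}+\zeta_{a'b}+\zeta_{a'b'}$.

\begin{proposition}\label{prop:upper}
For $n\ge11$ we have $m_n\le5/16-1/(4n)$.
\end{proposition}

\begin{proof}
First let $n\ge12$ be even and take $|A|=|B|$. Record the sides of the vertices of a quartet by signs $\sigma_1,\dots,\sigma_4$. In each of the three cases above, the probability that the quartet is even equals
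\[
 \frac1{16}\Bigl(5+\sum_{i<j}\sigma_i\sigma_j+5\sigma_1\sigma_2\sigma_3\sigma_4\Bigr).
\]
The coefficients of $(1-X^2)^{n/2}$ show that the product of the signs has mean $-1/(n-1)$ on a uniform pair and mean $3/((n-1)(n-3))$ on a uniform quartet. Hence
\[
 m_n\le\frac5{16}-\frac1{16(n-1)}\Bigl(6-\frac{15}{n-3}\Bigr)\le\frac5{16}-\frac1{4(n-1)} .
\]
For odd $n$, use $m_n\le m_{n+1}$.
\end{proof}

\section{The seven-vertex inequality}\label{sec:seven}

\subsection{Rooted products}

Fix an even quartet $Q$ in a colouring. For a vertex $u\notin Q$ put
\[
 I(u)=\{i\in Q:\ (Q\setminus\{i\})\cup\{u\}\text{ is even}\}.
\]
By~\eqref{eq:five}, this set has size $0$, $2$ or $4$. For distinct $u,w\notin Q$ with $I(u)=I(w)=\varnothing$, let $g(u,w)$ be the graph on $Q$ in which $ij$ is an edge when $(Q\setminus\{i,j\})\cup\{u,w\}$ is even. Applying~\eqref{eq:five} to $(Q\setminus\{i\})\cup\{u,w\}$ shows that each $i$ has odd degree. Thus $g(u,w)$ is a perfect matching, a star with three edges, or $K_4$.

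A \emph{root} is a pair $(Q,w)$ with $Q$ even, $w\notin Q$ and $I(w)=\varnothing$. Every further vertex $u$ has a \emph{flag} $\varphi_w(u)$ over this root. If $I(u)\ne\varnothing$, the flag is the set $I(u)$. Otherwise it is the graph $g(u,w)$ when this graph is a matching, and the symbol $*$ when it is not. There are eleven flags in all.

Let $M,M'$ denote perfect matchings of $Q$, and let $I,J$ denote nonempty subsets of $Q$ of even size. Define a symmetric kernel on the flags by
\begin{equation}\label{eq:kernel}
\begin{gathered}
 K(M,M')=\begin{cases}42,&M=M',\\0,&M\ne M',\end{cases}
 \qquad
 K(M,I)=\begin{cases}-11,&I=Q,\\-10,&I\text{ is an edge of }M,\\-5,&\text{otherwise},\end{cases}\\[4pt]
 K(M,*)=K(*,*)=6,\qquad K(*,I)=0,\qquad K(I,J)=-|I\mathbin\triangle J|.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:quadratic}
Let $\varphi,\varphi'$ be independent flags with the same distribution. Let $x$ be the probability that $\varphi$ is a two-element subset of $Q$, and $y$ the probability that $\varphi=Q$. Put $t=x+y$ and $s=1-t$. Then
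\[
 \E K(\varphi,\varphi')\ \ge\ 6s^2-t\bigl(8x+\tfrac{46}3y\bigr).
\]
\end{lemma}

\begin{proof}
Let $a_M$ be the probability that $\varphi=M$, and let $x_M$ be the probability that $\varphi$ is one of the two edges of $M$. Then $\sum_Mx_M=x$. With $a=\sum_Ma_M$, the flag $*$ has probability $s-a$. For $i\in Q$, let $\eta_i$ be the probability that $\varphi$ is a subset of $Q$ containing $i$. By~\eqref{eq:kernel},
\[
 \E K(\varphi,\varphi')=\sum_M(42a_M^2-10a_Mx_M)+6(s^2-a^2)-10ax-22ay-\sum_{i\in Q}2\eta_i(t-\eta_i).
\]
The four numbers $\eta_i$ have mean $y+x/2$, so by concavity the last sum is at most $2x^2+4xy$. Cauchy--Schwarz over the three matchings bounds the first sum:
\begin{align*}
 42\sum_M\bigl(a_M-\tfrac5{42}x_M\bigr)^2-\tfrac{25}{42}\sum_Mx_M^2
 &\ge14\bigl(a-\tfrac5{42}x\bigr)^2-\tfrac{25}{42}x^2\\
 &=14a^2-\tfrac{10}3ax-\tfrac{25}{63}x^2 .
\end{align*}
Substituting these bounds and then minimizing over real $a$ gives
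\begin{align*}
 \E K(\varphi,\varphi')
 &\ge6s^2+8a^2-\bigl(\tfrac{40}3x+22y\bigr)a-\tfrac{151}{63}x^2-4xy\\
 &\ge6s^2-\tfrac{167}{21}x^2-\tfrac{67}3xy-\tfrac{121}8y^2 .
\end{align*}
Now compare coefficients with $t(8x+\frac{46}3y)=8x^2+\frac{70}3xy+\frac{46}3y^2$.
\end{proof}

\subsection{The pointwise inequality}

Consider a colouring on seven points. Call a triple a \emph{block} if its complement is even. Let $\tau=uvw$ be a block with complement $Q$. If $I(u)$, $I(v)$ and $I(w)$ are all nonempty, give $\tau$ the \emph{weight} $W(\tau)=-2$. Otherwise let $W(\tau)$ be the sum of
\begin{equation}\label{eq:weight}
 K\bigl(\varphi_w(u),\varphi_w(v)\bigr)
\end{equation}
over the choices of $w\in\tau$ with $I(w)=\varnothing$, where $u,v$ are the other two points of $\tau$.

\begin{lemma}\label{lem:pointwise}
In every colouring on seven points, $\sum_\tau W(\tau)\le0$, where the sum is over all blocks.
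\end{lemma}

We first restate the weights in terms of blocks alone. An \emph{apex} of a pair is a point that completes it to a block. By~\eqref{eq:five}, each pair has one, three or five apexes. Call the pair \emph{light} in the first case and \emph{heavy} otherwise. Call a point \emph{thin} if it lies in exactly three blocks.

For a block $\tau=uvw$, the set $I(w)$ consists of the apexes of $uv$ outside $\tau$. If $uv$ and $vw$ are light, then $g(u,w)$ is the graph
\[
 g_v=\{ij\subset Q:\ vij\text{ is a block}\},
\]
and it is a matching exactly when $v$ is thin. This gives four rules, numbered by how many pairs of $\tau$ are heavy.

\begin{itemize}
\item[(W0)] If no pair is heavy, we call the block \emph{light}. Its weight is the sum of the kernel values on the three pairs from $g_u,g_v,g_w$, with stars and $K_4$ read as $*$. In particular, the weight is $18$ if at most one point of the block is thin.
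\item[(W1)] Suppose exactly one pair $e$ is heavy. The weight is $0$ unless the third point is thin. If that point is thin, the weight is $-22$ when $e$ has five apexes, $-20$ when $e$ has three apexes which form a block, and $-10$ otherwise.
\item[(W2)] If exactly two pairs are heavy, the weight is $-|I\mathbin\triangle J|$, where $I$ and $J$ are their sets of apexes outside the block.
\item[(W3)] If all three pairs are heavy, the weight is $-2$.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:pointwise}]
Only light blocks can have positive weight, and we may assume that some block does. Among the blocks of positive weight choose $\tau=uvw$ with as many thin points as possible. Write its complement as $Q=\{1,2,3,4\}$.

Every other block either has the form $zij$ with $z\in\tau$ and $ij\in g_z$, or is contained in $Q$. Call a block of the second kind a \emph{face}. The graphs $g_u,g_v,g_w$ determine the parity of the number of faces on each pair of $Q$. The only nonempty family of triples of $Q$ covering every pair an even number of times consists of all four. Hence the graphs leave just two possibilities for the set of faces, complementary to each other.

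We use four observations, in which $z\in\tau$.
\begin{itemize}
\item[(a)] If $g_z$ is not a matching, no block $zij$ is light. Indeed, one of $i,j$ has degree three in $g_z$ and so forms a heavy pair with $z$.
\item[(b)] If both edges of a perfect matching of $Q$ are heavy, no face is light.
\item[(c)] If $g_z$ is a matching and $ij\in g_z$ is heavy, then $W(zij)\le-10$ by (W1). If $ij$ lies in all three graphs, then $W(zij)\le-20$, since $ij$ has either five apexes or the apex set $\tau$.
\item[(d)] If $g_z$ is not a matching and $ij\in g_z$ lies in a second graph, then $W(zij)\le-2$. For $g_z=K_4$ this is (W3). For a star centred at $i$ it follows from (W2): the two apex sets have even size, and only that of $ij$ meets $\tau$.
\end{itemize}
Put $M=\{12,34\}$ and $M'=\{13,24\}$. We distinguish cases by the number of thin points of $\tau$.

\smallskip\noindent\emph{Three thin points.}
Since $W(\tau)>0$, two of the matchings agree, say $g_u=g_v=M$. If also $g_w=M$, then $W(\tau)=126$ and no other block is light. By symmetry the faces are $134,234$. The three blocks $z12$ have weight $-20$ and the three blocks $z34$ have weight $-22$, so the sum is at most $0$.

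Otherwise we may take $g_w=M'$, and by symmetry the faces are $124,234$. The light blocks are $\tau$, of weight $42$, and $w13$, of weight $18$ because $1$ and $3$ are not thin. By (c), the blocks $u12,u34,v12,v34$ contribute at most $-40$. The apexes of $24$ form the block $w13$, so $W(w24)=-20$. Again the sum is at most $0$.

\smallskip\noindent\emph{Two thin points $u,v$.}
Suppose first that $g_u=g_v=M$, so that $W(\tau)=54$. The pairs $12$ and $34$ are heavy, and by (a) and (b) no other block is light. The graph $g_w$ contains an edge of $M$. By (c), the blocks $u12,u34,v12,v34$ therefore contribute at most $-60$.

Now let $g_u=M$ and $g_v=M'$, so that $W(\tau)=12$. If all four edges of $M\cup M'$ are heavy, then no other block is light, and (c) bounds the sum by $12-40$. This covers $g_w=K_4$. If $g_w$ is a star, we may take its centre to be $1$. The faces are then either $124,134,234$ or the single triple $123$. In the first case all four edges are again heavy. In the second case the thin points are $u,v,4$ and the heavy pairs are $12,13,w1$. The nine blocks have the following weights, with sum $0$.
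\begin{center}
\begin{tabular}{@{}lccc@{}}
\toprule
Blocks & $uvw,\ u34,\ v24$ & $u12,\ v13,\ w14$ & $w12,\ w13,\ 123$\\
\midrule
Rule & (W0) & (W1) & (W2)\\
Weight of each & $12$ & $-10$ & $-2$\\
\bottomrule
\end{tabular}
\end{center}

\smallskip\noindent\emph{One thin point $u$.}
Here $W(\tau)=18$, and we take $g_u=M$. If $12$ and $34$ are both heavy, then no other block is light, and (c) bounds the sum by $18-20$. So assume that $34$ is light. Then $g_v$ and $g_w$ are stars with centres in $\{1,2\}$, and no face contains $34$.

If the two centres differ, parity on the pairs $13$ and $14$ shows that there are no faces. The light block $u34$ then has three thin points, and the matchings at $3$ and $4$ agree. Its weight is positive, contrary to the choice of $\tau$.

We may therefore take both centres to be $1$, and the faces are $123,124$. The light blocks are $\tau$ and $u34$, each of weight $18$. The pair $12$ has five apexes, so $W(u12)=-22$. Observation (d) applies to the six blocks $v1j$ and $w1j$, and each face has weight $-2$ by (W2). The sum is at most $36-22-12-4<0$.

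\smallskip\noindent\emph{No thin point.}
Again $W(\tau)=18$. By (a), any other light block is a face, say $234$, whose pairs lie in none of the three graphs. All three graphs are then stars centred at $1$, and $234$ is the only face. Its weight is $18$, and each of the nine blocks $z1j$ has weight $-4$ by (W2). The sum is $0$.

We may now assume that $\tau$ is the only light block. It suffices to find blocks of total weight at most $-18$. If one of the graphs is $K_4$, or if all three are the same star, then (d) applies to at least nine blocks. Two arrangements of stars remain.

Let the centres of $g_u,g_v,g_w$ be $1,1,2$. Then (d) applies to seven blocks, namely $u1j$, $v1j$ and $w12$. The faces are either $134$ alone or $123,124,234$. In the first case the three blocks $z12$ have weight $-4$, so the seven blocks contribute at most $-20$. In the second case (W3) applies to $123$ and $124$, and we obtain at most $-14-4$.

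Finally let the centres be $1,2,3$. Then (d) applies to six blocks, namely $u12,u13,v12,v23,w13,w23$. The faces are either $123$ alone or $124,134,234$. In the first case $4$ is thin and $W(u14)\le-10$ by (W1), giving at most $-12-10$. In the second case (W3) applies to all three faces, giving at most $-12-6$.
\end{proof}

\section{The finite-order estimates}\label{sec:finite}

Let $G$ be a colouring on $n$ vertices with $d(G)=m_n$, and choose vertices $v_1,v_2,\dots$ of $G$ independently and uniformly. Colour a triple of indices $ijk$ as $v_iv_jv_k$ is coloured in $G$ when these three vertices are distinct, and blue otherwise. This is a random colouring of the triples of positive integers, and its distribution is invariant under permutations of the indices.

Let $\delta$ be the probability that $Q=\{1,2,3,4\}$ is even. Two of $v_1,\dots,v_4$ coincide with probability at most $6/n$, so
\begin{equation}\label{eq:collision}
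 \delta\le m_n+6/n .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
For every $k\ge4$, the colouring of the first $k$ indices has expected even density $\delta$. Thus $\delta\ge m_k$ for all $k$, and so $\delta\ge m$. The two bounds now follow from~\eqref{eq:collision} and Proposition~\ref{prop:upper}. If $m\ge5/16$, they give~\eqref{eq:mackey} with $c_1=1/4$ and $c_2=6$. The converse follows by letting $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\mathbf 1_Q$ for the indicator that $Q$ is even. Apply Lemma~\ref{lem:pointwise} to the first seven indices. By symmetry among their $35$ triples,
\begin{equation}\label{eq:average}
 \E\bigl[\mathbf 1_Q\,W(\{5,6,7\})\bigr]\le0 ,
\end{equation}
where the product is read as $0$ when $Q$ is odd.

Condition on $v_1,\dots,v_4$ with $Q$ even. Let $s,x,y$ be the conditional probabilities that $I(5)$ has size $0,2,4$, and put $t=x+y=1-s$. The sets $I(5),I(6),I(7)$ are independent and identically distributed, so all three are nonempty with probability $t^3$. If we also fix $v_5$ with $I(5)=\varnothing$, then $\varphi_5(6)$ and $\varphi_5(7)$ are independent flags with a common distribution. Lemma~\ref{lem:quadratic} applies to them with these same values of $x$ and $y$. There are three choices of $w$ in~\eqref{eq:weight}, so the conditional mean of $W(\{5,6,7\})$ is at least
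\[
 F=18s^3-st(24x+46y)-2t^3 .
\]
Substituting $x=t-y$ and $t=1-s$ gives the identity
\[
 F-\tfrac75(9s-11x-15y)
 =t(2s-1)^2+\bigl(34s^2-41s+\tfrac{62}5\bigr)+y\bigl(\tfrac{28}5-22st\bigr).
\]
The quadratic in the middle has discriminant $-27/5$, and $st\le1/4$. All three terms on the right are therefore nonnegative. Since $s+x+y=1$, inequality~\eqref{eq:average} yields
\begin{equation}\label{eq:linear}
 0\ \ge\ \E\bigl[\mathbf 1_Q(9s-11x-15y)\bigr]
 =30\,\E\Bigl[\mathbf 1_Q\Bigl(s+\frac x3+\frac y5\Bigr)\Bigr]-21\delta .
\end{equation}

Let $N\ge1$ be the number of even quartets among the first five indices. When $Q$ is even, $N=1+|I(5)|$. The last expectation in~\eqref{eq:linear} is thus $\E[\mathbf 1_Q/N]$. The five variables of this form, one for each quartet of $\{1,\dots,5\}$, have the same mean and sum to $1$. Hence this expectation is $1/5$, and~\eqref{eq:linear} reads $6-21\delta\le0$. So $\delta\ge2/7$, and~\eqref{eq:collision} completes the proof.
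\end{proof}

\section{The remaining gap}\label{sec:questions}

The arguments above prove $2/7\le m\le5/16$. For the equality $m=5/16$, the only proofs we know are the computer-assisted ones of Mackey and Wang.

A pointwise inequality whose average gives the sharp bound must be an equality on every pattern of the two-part construction. Mackey~\cite[Sec.~3]{Mackey} shows that it must remain one after a triple inside a part is recoloured. Lemma~\ref{lem:pointwise} does not meet even the first requirement. For example, a seven-set inside one part has $35$ blocks of total weight $-70$. Its proof is short because all positive weight sits on light blocks, and one light block nearly determines the pattern. Is there a sharp inequality, perhaps on more vertices, whose positive terms are confined to an equally rigid configuration? By Theorem~\ref{thm:rate}, it would give the whole of~\eqref{eq:mackey}.

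\end{document}
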